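\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\title{The spectral radius of bounded-degree graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the supremum of the spectral radii of planar graphs with maximum degree $\Delta$ is $\sqrt{8\Delta}+2+O(\Delta^{-1/2})$. This finds the additive constant left undetermined by Dvo\v{r}\'ak and Mohar in 2010. Our most difficult result is that, for large $\Delta$, every graph with maximum degree $\Delta$ and Euler genus at most $(1/3-\epsilon)\Delta$ has spectral radius at most $2+\sqrt{8\Delta-32}$. For even $\Delta$, planar graphs come within $O(1/\Delta)$ of this bound. Finally, we determine the supremum asymptotically for every genus, and find that the constant $1/3$ is best possible. The proofs apply Euler's formula to all level sets of the leading eigenvector at once.
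\end{abstract}

\section{Introduction}

A basic task of spectral extremal graph theory is to find how large the spectral radius $\lambda_1$ of the adjacency matrix can be over a family of graphs. For a sparse family one may fix the number of vertices, or one may fix the maximum degree and let the number of vertices grow. For trees with maximum degree $\Delta\geq 2$, the second problem has the well-known answer $2\sqrt{\Delta-1}$. This paper treats the same problem for planar graphs and for graphs on surfaces.

Let $\Lambda(\Delta,\gamma)$ be the supremum of $\lambda_1(G)$ over all finite simple graphs $G$ that have maximum degree at most $\Delta$ and embed in a surface of Euler genus at most $\gamma$.

\begin{problem}[cf.\ Hayes 2006 \cite{Hayes}, Dvo\v{r}\'ak--Mohar 2010 \cite{DM}]
Determine $\Lambda(\Delta,0)$, and determine how $\Lambda(\Delta,\gamma)$ depends on $\gamma$.
\end{problem}

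We prove three theorems. The first solves the planar problem up to an error that tends to zero.

\begin{theorem}\label{thm:planar}
For every $\Delta\geq 2$ we have $\Lambda(\Delta,0)\leq 2+\sqrt{8\Delta-16}$. For every even $\Delta\geq 6$ we have
\[
\Lambda(\Delta,0)\geq 2+\sqrt{8\Delta-32}-\frac{2}{\Delta-4}.
\]
In particular, $\Lambda(\Delta,0)=\sqrt{8\Delta}+2+O(\Delta^{-1/2})$.
\end{theorem}

The second shows that the lower bound is sharp up to its last term, even when the genus grows linearly with $\Delta$.

\begin{theorem}\label{thm:small}
For every $\epsilon>0$ there is a $\Delta_0$ such that if $\Delta\geq\Delta_0$ and $\gamma\leq(1/3-\epsilon)\Delta$, then
\[
\Lambda(\Delta,\gamma)\leq 2+\sqrt{8\Delta-32}.
\]
\end{theorem}

The third covers every genus.

\begin{theorem}\label{thm:large}
Let $h=\sqrt{\max\{2\Delta,6\gamma\}}$. As $\Delta\to\infty$, uniformly in $\gamma$,
\[
\Lambda(\Delta,\gamma)=(1+o(1))\min\left\{\Delta,\ h+\frac{2\Delta}{h}\right\}.
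\]
\end{theorem}

Thus the genus has almost no effect until it reaches about $\Delta/3$, and beyond that point it changes the leading term. We do not find $\Lambda(\Delta,\gamma)$ exactly. In the range of Theorem~\ref{thm:small}, our bounds differ by $O(1/\Delta)$ when $\Delta$ is even, and by $O(\Delta^{-1/2})$ when $\Delta$ is odd.

The upper bounds are proved according to one plan. We use the leading eigenvector to give each edge a weight, which is largest when the entries at its ends have ratio about $\sqrt{\Delta/2}$. We then bound the total weight inside each level set of the eigenvector by Euler's formula, and integrate over the levels. In effect a vertex can afford two edges of the best ratio and one edge of ratio $1$. The first two produce the term $\sqrt{8\Delta}$ and the third produces the constant $2$.

\subsection{History and motivation}

The study of eigenvalues of planar graphs goes back to Schwenk and Wilson \cite{SW}; see \cite{LN} for a survey. Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that the join of an edge and a path has the largest spectral radius among planar graphs on $n\geq 9$ vertices. Bounds in terms of $n$ and the genus were given by Hong \cite{Hong} and by Ellingham and Zha \cite{EZ}, and Tait and Tobin \cite{TT} proved the conjecture for large $n$.

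Our method resembles that of \cite{TT}. There the leading eigenvector is scaled to have maximum entry $1$, the vertices are split into those with large and those with small entries, and the edge bounds for planar and bipartite planar graphs are applied to the two parts. One split is enough when $n$ is fixed, because the extremal eigenvector has only two scales. When $\Delta$ is fixed, the eigenvectors of nearly extremal graphs have arbitrarily many scales, so we split at every threshold. Integrating over level sets is a standard device from discrete Cheeger inequalities (see \cite{Mohar}).

The bounded-degree problem arose in the work of Hayes \cite{Hayes}, who gave conditions for rapid mixing of Glauber dynamics in terms of $\lambda_1$. He proved that $\Lambda(\Delta,0)\leq\sqrt{12(\Delta-3)}$ for $\Delta\geq 6$. Dvo\v{r}\'ak and Mohar \cite{DM} found the correct leading term. By decomposing the edge set they proved
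\[
\Lambda(\Delta,0)\leq\sqrt{8\Delta-16}+3.47,
\]
and they constructed planar graphs with spectral radius $\sqrt{8\Delta}-o(1)$. They also obtained an upper bound with the same leading term on each fixed surface, with an additive term that grows with the genus. To our knowledge these were the best bounds available. Our lower bounds use their layered construction, with paths added inside the layers. This amounts to iterating the extremal graph of \cite{TT}.

\subsection{Notation and preliminaries}

In proving upper bounds we may assume that $G=(V,E)$ is connected. Let $\mathbf{x}$ be its positive eigenvector for $\lambda_1$, scaled so that the largest entry is $1$. For $X\subset V$, let $E(X)$ be the set of edges inside $X$, and let $e(X)=|E(X)|$. The join of $G$ and $H$ is written $G+H$.

If $uv$ is an edge with $x_u\geq x_v$, we call $v$ its \emph{lower end}, breaking ties arbitrarily, and we call $y(uv)=x_u/x_v$ its \emph{ratio}. In sums over edges $uv$, the lower end is always $v$. Given a parameter $t\geq 1$, let
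\begin{equation}\label{eq:F}
F(y)=2y-\frac{y^2+1}{t}=t-\frac1t-\frac{(y-t)^2}{t},
\end{equation}
and define the \emph{weight} of an edge by
\[
w(uv)=2x_ux_v-\frac{x_u^2+x_v^2}{t}=F(y(uv))\,x_v^2 .
\]
We write $w(E')$ for the total weight of a set $E'$ of edges. If all degrees are at most $\Delta$, then
\begin{equation}\label{eq:main}
\lambda_1\|\mathbf{x}\|^2=\sum_{uv\in E}2x_ux_v\leq w(E)+\frac{\Delta}{t}\|\mathbf{x}\|^2 .
\end{equation}

For $0<s<1$, the \emph{level set} at $s$ is $W_s=\{v:x_v^2>s\}$. An edge lies inside $W_s$ exactly when its lower end does. So for every function $g$ on $E$,
\begin{equation}\label{eq:levels}
\|\mathbf{x}\|^2=\int_0^1|W_s|\,ds
\qquad\text{and}\qquad
\sum_{uv\in E}g(uv)\,x_v^2=\int_0^1\sum_{e\in E(W_s)}g(e)\,ds .
\end{equation}

Fix an embedding of $G$ in a surface of Euler genus at most $\gamma$, and let $J$ be a subgraph of $G$. Take a thin neighborhood of each component of $J$ and cap its boundary circles with discs. This gives cellular embeddings of the components in surfaces whose Euler genera sum to at most $\gamma$ (see \cite{MT}). The cyclic order of the edges at each vertex is inherited from $G$. By the \emph{faces} of $J$ we mean the facial walks of these embeddings. Every edge has two \emph{sides}, and each side lies on one face. We use Euler's formula in the following form.

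\begin{lemma}\label{lem:euler}
Let $b\geq 0$. Assign a number at most $b/2$ to each side of each edge of $J$, in such a way that the numbers on every face of length three sum to at most $b$. Then the sum of all the numbers is at most $2b(|V(J)|+\gamma)$.
\end{lemma}

\begin{proof}
Consider a component with $n'\geq 3$ vertices, embedded with Euler genus $\gamma'$. Each face has length $\ell\geq 3$ and receives at most $(\ell-2)b$, because $\ell/2\leq\ell-2$ when $\ell\geq 4$. By Euler's formula, the sum of $\ell-2$ over the faces is $2(n'-2+\gamma')$. A component with $n'\leq 2$ vertices receives at most $b\leq 2bn'$. Now sum over the components.
\end{proof}

In particular, $J$ has at most $3(|V(J)|+\gamma)$ edges, and at most $2(|V(J)|+\gamma)$ edges if it is triangle-free.

\subsection{Applying \eqref{eq:main} and \eqref{eq:levels}}

As a first example of how the two formulas work together, we recover the bound of Hayes.

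\begin{theorem}[Hayes \cite{Hayes}]
Suppose that $G$ has maximum degree at most $\Delta$, that $e(X)\leq k|X|$ for all $X\subset V$, and that $\Delta\geq 2k>0$. Then $\lambda_1\leq 2\sqrt{k(\Delta-k)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:F} we have $F(y)\leq t-1/t$ for all $y$, so \eqref{eq:levels} gives $w(E)\leq k(t-1/t)\|\mathbf{x}\|^2$. Hence $\lambda_1\leq kt+(\Delta-k)/t$ by \eqref{eq:main}. Take $t=\sqrt{(\Delta-k)/k}$.
\end{proof}

The case $k=1$ is the bound for trees, and $k=3$ is Hayes's bound for planar graphs. The latter is wasteful because it allows every edge to have the best ratio $t$, which is impossible for the three edges of a triangle.

\subsection{Outline of the paper}

Theorem~\ref{thm:planar} is proved in Section~\ref{sec:planar}. Section~\ref{sec:small} contains the main argument and the proof of Theorem~\ref{thm:small}. We deduce Theorem~\ref{thm:large} in Section~\ref{sec:large}.

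\section{Planar graphs of bounded degree}\label{sec:planar}

We first bound the sum of $F$ around a triangle (Lemma~\ref{lem:triangle}), which together with Euler's formula gives the upper bound. We then describe the layered graphs that give all of our lower bounds (Lemma~\ref{lem:layers}).

\begin{lemma}\label{lem:triangle}
If $e_1,e_2,e_3$ are the edges of a triangle, then $\sum_{i=1}^3F(y(e_i))\leq 2F(t)+2$.
\end{lemma}

\begin{proof}
Order the three vertices by their entries. The three ratios then have the form $y$, $z$ and $yz$. Expanding both sides verifies the identity
\[
2F(t)+2-F(y)-F(z)-F(yz)=\frac{(t-y-z)^2+(t+1-yz)^2}{t}. \qedhere
\]
\end{proof}

Let $G_0$ be a graph with a perfect matching, and let $m\geq 2$ be even. Call $V(G_0)$ layer $0$. Given layer $i$ and its matching, add for each matching edge $ab$ a new path on $m$ vertices, and join every vertex of the path to both $a$ and $b$. The new vertices form layer $i+1$, which is matched by the perfect matchings of its paths. Let $G_k$ be the graph formed by layers $0,\dots,k$.

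\begin{lemma}\label{lem:layers}
The graph $G_k$ embeds in every surface in which $G_0$ embeds, and its maximum degree is at most $m+\max\{4,\Delta(G_0)\}$. If $G_0$ has average degree $d$, then for all real $f_0,\dots,f_k$,
\[
\lambda_1(G_k)\sum_{i=0}^kf_i^2\geq d f_0^2+\left(2-\frac2m\right)\sum_{i=1}^kf_i^2+\sqrt{8m}\sum_{i=0}^{k-1}f_if_{i+1}.
\]
\end{lemma}

\begin{proof}
Each step glues copies of the planar graph $K_2+P_m$ along edges, and each copy can be drawn in a thin disc beside its edge. A vertex of layer $i\geq 1$ has two neighbors in layer $i-1$, at most two in layer $i$, and at most $m$ in layer $i+1$. A vertex of layer $0$ gains at most $m$ neighbors. This proves the first two claims.

Let $n_i$ be the size of layer $i$, so that $n_{i+1}=mn_i/2$. Layer $i\geq 1$ spans $(1-1/m)n_i$ edges, and there are $2n_{i+1}$ edges between layers $i$ and $i+1$. The inequality is the Rayleigh bound for the vector equal to $f_i/\sqrt{n_i}$ on layer $i$.
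\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For $\Delta\leq 3$ the upper bound follows from $\lambda_1\leq\Delta$. Let $\Delta\geq 4$, and put $t=\sqrt{(\Delta-2)/2}$ and $b=2F(t)+2$. In the subgraph induced by $W_s$, assign the number $F(y(e))$ to both sides of each edge $e$. By \eqref{eq:F} and Lemma~\ref{lem:triangle}, we may apply Lemma~\ref{lem:euler} with $\gamma=0$, and we get
\[
\sum_{e\in E(W_s)}F(y(e))\leq b|W_s|.
\]
So $w(E)\leq b\|\mathbf{x}\|^2$ by \eqref{eq:levels}, and \eqref{eq:main} gives
\[
\lambda_1\leq b+\frac{\Delta}{t}=2t+2+\frac{\Delta-2}{t}=2+\sqrt{8\Delta-16}.
\]

For the lower bound, apply Lemma~\ref{lem:layers} with $G_0=K_2$, $m=\Delta-4$, $f_0=0$ and $f_1=\dots=f_k=1$. This gives $\lambda_1(G_k)\geq 2-2/m+(1-1/k)\sqrt{8m}$, and we let $k\to\infty$. For odd $\Delta$, the last statement of the theorem follows from $\Lambda(\Delta,0)\geq\Lambda(\Delta-1,0)$.
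\end{proof}

\section{Graphs of small genus}\label{sec:small}

Throughout this section, fix $0<\epsilon<1$ and put $\delta=\epsilon/50$. We assume that $t$ is sufficiently large in terms of $\epsilon$, and that $G$ is embedded in a surface of Euler genus at most $\gamma$, where
\begin{equation}\label{eq:genus}
\sqrt{6\gamma}\leq(2-\epsilon)t .
\end{equation}
In particular $\gamma\leq 2t^2/3$. Let $\kappa=t+1-2/t$. Our goal is to prove that $w(E)\leq 2\kappa\|\mathbf{x}\|^2$.

The argument runs as follows. Most of the weight lies on edges of ratio comparable to $t$. An edge of much smaller ratio either sits between two such edges at each of its ends and can be charged to them (Lemma~\ref{lem:framed}), or it creates slack in Euler's formula (Lemma~\ref{lem:unframed}). The vertices with the largest entries are not the lower ends of any edges of ratio comparable to $t$, and this leaves a surplus (Lemma~\ref{lem:lower}). We then show that the surplus pays for the extra edges that the surface allows (Lemmas~\ref{lem:top} and~\ref{lem:excess}).

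Let
\[
T=\left\{v:x_v>\frac{1}{\delta t}\right\}\qquad\text{and}\qquad N=\sum_{v\in T}x_v^2 .
\]
Since the largest entry is $1$, we have $N\geq 1$. An edge not in $E(T)$ is called \emph{short} if its ratio is at most $\delta^3t$, and \emph{long} if its ratio lies in $(\delta^3t,2t]$. The other edges not in $E(T)$ have ratio greater than $2t$, and so have negative weight. Since $(\delta^3t)^2>2t$, no triangle consists of three long edges.

If $uv$ is long with lower end $v$, we call $u$ a \emph{parent} of $v$. Let $k_v$ be the number of parents of $v$. Note that $k_v=0$ for $v\in T$. Define
\[
D(s)=\sum_{v\in W_s}(2-k_v).
\]
The parents of a vertex of $W_s$ lie in $W_s$, so there are exactly $2|W_s|-D(s)$ long edges inside $W_s$. Also,
\begin{equation}\label{eq:D}
\sum_{v\in V}k_vx_v^2=2\|\mathbf{x}\|^2-\int_0^1D(s)\,ds .
\end{equation}

Let $J_s$ be the graph on $W_s$ formed by the long and short edges inside $W_s$. A short edge $uv$ of $J_s$ is \emph{framed at $s$} if each of its sides lies on a triangular face of $J_s$ whose third vertex is a parent of both $u$ and $v$. A short edge is \emph{framed} if it is framed at some $s$, and \emph{unframed} otherwise.

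\begin{lemma}\label{lem:framed}
The total weight of the long edges and the framed edges is at most
\[
\kappa\sum_{v\in V}k_vx_v^2-\frac1t\sum_{uv\ \mathrm{long}}(x_u-tx_v)^2 .
\]
\end{lemma}

\begin{proof}
We first show that each vertex $u$ meets at most $k_u$ framed edges. If $k_u=0$, it meets none. Otherwise the edges from $u$ to its parents cut the cyclic order at $u$ into $k_u$ gaps. If an edge at $u$ is framed at $s$, then its predecessor and successor at $u$ in $J_s$ both lead to parents of $u$. So it is the only edge of $J_s$ in its gap. Now suppose two edges at $u$ are framed at $s$ and $s'$ respectively, where $s\geq s'$. Both edges belong to $J_{s'}$, so they lie in different gaps. This proves the claim.

Every edge satisfies $w(uv)\leq(1-1/t)(x_u^2+x_v^2)$. So the framed edges have total weight at most $(1-1/t)\sum_vk_vx_v^2$. By \eqref{eq:F}, a long edge $uv$ has weight $(t-1/t)x_v^2-(x_u-tx_v)^2/t$. Adding these gives the result.
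\end{proof}

\begin{lemma}\label{lem:unframed}
For every $s$ we have $D(s)\geq-2\gamma$. The total weight of the unframed edges is at most
\[
\frac{32}{3}\delta^3t\int_0^1D(s)\,ds+15\delta t .
\]
\end{lemma}

\begin{proof}
Let $Q_s$ be the set of unframed edges whose lower end $v$ satisfies $s<x_v^2\leq 4s$. Suppose that an edge $uv\in Q_s$ lies on a triangle $uva$ of $J_s$ in which $au$ and $av$ are long. Since $x_a>\sqrt s\geq x_v/2$ and $\delta^3t>2$, the vertex $a$ is not the lower end of $av$. Thus $x_a>\delta^3tx_v\geq x_u$, and $a$ is a parent of both $u$ and $v$. As $uv$ is not framed at $s$, it follows that $uv$ has a side that does not lie on a triangular face with two long edges.

In $J_s$, assign the number $1$ to one such side of each edge of $Q_s$. Assign $2$ to both sides of each long edge, and $0$ to all other sides. A triangular face with two long edges receives exactly $4$. Any other triangular face has at most one long edge, and so receives at most $4$. Lemma~\ref{lem:euler} with $b=4$ gives
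\[
4\bigl(2|W_s|-D(s)\bigr)+|Q_s|\leq 8(|W_s|+\gamma),
\]
that is, $|Q_s|\leq 4D(s)+8\gamma$. In particular $D(s)\geq-2\gamma$.

An unframed edge $uv$ has weight at most $2x_ux_v\leq 2\delta^3tx_v^2$, and it belongs to $Q_s$ for an interval of values of $s$ of length $3x_v^2/4$. Put $s_1=(\delta t)^{-2}$. For $s\geq s_1$ we have $W_s\subset T$, so $Q_s$ is empty and $D(s)\geq 0$. Therefore the unframed edges have total weight at most
\[
\frac83\delta^3t\int_0^{s_1}\bigl(4D(s)+8\gamma\bigr)\,ds\leq\frac{32}{3}\delta^3t\int_0^1D(s)\,ds+\frac{64}{3}\delta^3t\gamma s_1 .
\]
Since $\gamma\leq 2t^2/3$, the last term is less than $15\delta t$.
\end{proof}

The next lemma combines these two estimates. The vertices that have more than two parents and whose entries are not too small need separate treatment. Let
\[
M=\{v:x_v>\delta/t\ \text{ and }\ k_v\geq 3\},
\]
which is disjoint from $T$. For $v\in M$ let
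\[
\phi_v=t(k_v-2)x_v^2-\frac1t\sum_{u\text{ parent of }v}(x_u-tx_v)^2 .
\]

\begin{lemma}\label{lem:lower}
We have $w(E\setminus E(T))\leq 2\kappa\|\mathbf{x}\|^2-(2-17\delta)tN+\sum_{v\in M}\phi_v$.
\end{lemma}

\begin{proof}
Put $\kappa'=\kappa-\frac{32}{3}\delta^3t$. For large $t$ we have $(1-11\delta^3)t\leq\kappa'\leq t$. By Lemmas~\ref{lem:framed} and~\ref{lem:unframed} and equation~\eqref{eq:D},
\begin{equation}\label{eq:combined}
w(E\setminus E(T))\leq 2\kappa\|\mathbf{x}\|^2-\kappa'\int_0^1D(s)\,ds-\frac1t\sum_{uv\ \mathrm{long}}(x_u-tx_v)^2+15\delta t .
\end{equation}

We split the integral at $s_0=\delta^2/t^2$. Since $D(s)\geq-2\gamma$,
\[
-\kappa'\int_0^{s_0}D(s)\,ds\leq 2\gamma ts_0\leq\delta t .
\]
For the other part, the definition of $D$ gives
\[
-\kappa'\int_{s_0}^1D(s)\,ds=\kappa'\sum_{v:\,x_v>\delta/t}(k_v-2)(x_v^2-s_0).
\]
A vertex $v\in T$ has $k_v=0$ and $s_0\leq\delta^4x_v^2$, so it contributes at most
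\[
-2(1-11\delta^3)(1-\delta^4)tx_v^2\leq-(2-\delta)tx_v^2 .
\]
A vertex $v\in M$ contributes at most $t(k_v-2)x_v^2$, and every other vertex contributes at most $0$.

Substitute these bounds into \eqref{eq:combined}, and keep in the sum over long edges only those with lower end in $M$. Since $N\geq 1$, we have $16\delta t\leq 16\delta tN$, and the lemma follows.
\end{proof}

We turn to the edges inside $T$. List the vertices of $T$ in nonincreasing order of their entries, and let $T_j$ be the set of the first $j$ of them. Let
\[
\mu=\max_{0\leq j\leq|T|}\bigl(e(T_j)-3j\bigr).
\]
By Lemma~\ref{lem:euler}, we have $0\leq\mu\leq 3\gamma$.

\begin{lemma}\label{lem:top}
We have $w(E(T))\leq\left(\sqrt{2\mu}+6\delta t\right)N$.
\end{lemma}

\begin{proof}
List the edges of $E(T)$ so that each $E(T_j)$ is an initial segment. Let $E_1$ consist of the first $\mu$ edges, and let $E_2$ consist of the rest. By the Cauchy--Schwarz inequality,
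\[
w(E_1)\leq 2\sqrt{\mu}\,\Bigl(\sum_{uv\in E_1}x_u^2x_v^2\Bigr)^{1/2}\leq\sqrt{2\mu}\,N .
\]

Each $T_j$ spans at most $3j$ edges of $E_2$, and each set $W_s\cap T$ is one of the $T_j$. So \eqref{eq:levels} gives $\sum_{uv\in E_2}x_v^2\leq 3N$. An edge $uv$ inside $T$ has ratio at most $\delta t$, and hence has weight at most $2\delta tx_v^2$. Thus $w(E_2)\leq 6\delta tN$.
\end{proof}

Two terms remain to be paid for, one coming from $\mu$ and one from $M$. The last lemma shows that they cannot both be large. Either $N$ is large and the second term is negligible, or $N$ is bounded and the two terms must share the genus.

\begin{lemma}\label{lem:excess}
We have $\sqrt{2\mu}\,N+\sum_{v\in M}\phi_v\leq(2-\epsilon/2)tN$.
\end{lemma}

\begin{proof}
Let $H=\{u:x_u>\delta^4\}$. Then $H\subset T$ for large $t$, and $|H|\leq\delta^{-8}N$. Every parent of a vertex of $M$ has entry greater than $\delta^3t\cdot\delta/t$, and so lies in $H$. Put
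\[
\nu=\sum_{v\in M}(k_v-2).
\]
The edges from the vertices of $M$ to their parents form a bipartite graph on $H\cup M$ with $2|M|+\nu$ edges. Hence $\nu\leq 2(|H|+\gamma)$.

Suppose first that $N\geq\delta^{-3}$. A vertex $v\in M$ is not in $T$, so $\phi_v\leq t(k_v-2)x_v^2\leq(k_v-2)/(\delta^2t)$. Therefore, for large $t$,
\[
\sum_{v\in M}\phi_v\leq\frac{2(\delta^{-8}N+\gamma)}{\delta^2t}\leq\frac{2N}{\delta^{10}t}+\frac{4t}{3\delta^2}\leq 2\delta tN .
\]
Since $\sqrt{2\mu}\leq\sqrt{6\gamma}\leq(2-\epsilon)t$ and $2\delta\leq\epsilon/2$, the lemma holds in this case.

Now suppose that $N<\delta^{-3}$, so that $|H|\leq\delta^{-11}$. For $v\in M$, let $S=\sum x_u$ and $R=\sum x_u^2$, where both sums are over the parents of $v$. Then $S^2\leq k_vR$ and $R\leq N$, so
\begin{equation}\label{eq:phi}
\phi_v=2x_vS-2tx_v^2-\frac Rt\leq\frac{S^2}{2t}-\frac Rt\leq\frac{(k_v-2)N}{2t}.
\end{equation}

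Choose $j$ with $e(T_j)=3j+\mu$. Let $J$ be the graph on $T_j\cup H\cup M$ with two kinds of edges: those of $E(T_j)\setminus E(H)$, and those from the vertices of $M$ to their parents. The set $H$ is independent in $J$, so no triangle of $J$ contains a vertex of $M$. Assign $2$ to each side of an edge of the first kind, and $3$ to each side of an edge of the second kind. Lemma~\ref{lem:euler} with $b=6$ gives
\[
4\left(3j+\mu-\frac{|H|^2}{2}\right)+6(2|M|+\nu)\leq 12(j+|H|+|M|+\gamma).
\]
Put $g=(2-\epsilon/2)t$. Using \eqref{eq:genus} and the bound on $|H|$, we obtain for large $t$
\[
2\mu+3\nu\leq 6\gamma+6|H|+|H|^2\leq g^2 .
\]
Since $g\leq 3t$, this implies
\[
\sqrt{2\mu}\leq\sqrt{g^2-3\nu}\leq g-\frac{3\nu}{2g}\leq g-\frac{\nu}{2t}.
\]
Multiplying by $N$ and adding \eqref{eq:phi} over $v\in M$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
For every $0<\epsilon<1$ there is a $t_0$ such that, for all $\Delta$ and $\gamma$ and all $t\geq\max\{t_0,\sqrt{6\gamma}/(2-\epsilon)\}$,
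\[
\Lambda(\Delta,\gamma)\leq 2t+2+\frac{\Delta-4}{t}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:lower}, \ref{lem:top} and~\ref{lem:excess} give
\[
w(E)\leq 2\kappa\|\mathbf{x}\|^2+\left(23\delta-\frac{\epsilon}{2}\right)tN\leq 2\kappa\|\mathbf{x}\|^2 .
\]
By \eqref{eq:main}, it follows that $\lambda_1\leq 2\kappa+\Delta/t=2t+2+(\Delta-4)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $\epsilon\leq 1/3$. Take $t=\sqrt{(\Delta-4)/2}$. For large $\Delta$ we have $t\geq t_0$ and
\[
6\gamma\leq(2-6\epsilon)\Delta\leq(2-2\epsilon)(\Delta-4)\leq(2-\epsilon)^2t^2 .
\]
Theorem~\ref{thm:general} now gives $\Lambda(\Delta,\gamma)\leq 2+4t=2+\sqrt{8\Delta-32}$.
\end{proof}

\section{Graphs of large genus}\label{sec:large}

When $\gamma$ exceeds $\Delta/3$, the surface can hold a clique on more than $\sqrt{2\Delta}$ vertices. We show that using such a clique as layer $0$ raises the leading term of the spectral radius (Lemma~\ref{lem:clique}). The matching upper bound is Theorem~\ref{thm:general} with a larger value of $t$.

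By the theorem of Ringel and Youngs \cite{RY}, the complete graph $K_p$ with $p\geq 3$ has orientable genus $\lceil(p-3)(p-4)/12\rceil$. So $K_p$ has Euler genus at most $\gamma$ whenever $4\leq p\leq\sqrt{6\gamma}$.

\begin{lemma}\label{lem:clique}
Let $p\geq 4$ and $m\geq 2$ be even, with $p\leq\sqrt{6\gamma}$, $p+m\leq\Delta$ and $2m<(p-1)^2$. Then
\[
\Lambda(\Delta,\gamma)\geq p-1+\frac{2m}{p-1}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:layers} with $G_0=K_p$ and $f_i=\alpha^i$, where $\alpha=\sqrt{2m}/(p-1)<1$. The graphs $G_k$ have maximum degree at most $\Delta$ and Euler genus at most $\gamma$. Dropping the middle term and letting $k\to\infty$, we get
\[
\Lambda(\Delta,\gamma)\geq(p-1)(1-\alpha^2)+\sqrt{8m}\,\alpha=p-1+\frac{2m}{p-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $0<\epsilon<1$. For large $\Delta$ we may apply Theorem~\ref{thm:general} with $t=h/(2-\epsilon)$, whatever the value of $\gamma$. This gives
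\[
\Lambda(\Delta,\gamma)\leq(1+\epsilon)\left(h+\frac{2\Delta}{h}\right)+2 .
\]
Together with $\Lambda(\Delta,\gamma)\leq\Delta$, this proves the upper bound.

For the lower bound it is enough to consider sequences with $\Delta\to\infty$ and $\gamma/\Delta\to c\in[0,\infty]$. If $c\leq 1/3$, then $h+2\Delta/h=(1+o(1))\sqrt{8\Delta}$, and Theorem~\ref{thm:planar} applies.

If $1/3<c<\infty$, let $p$ be the largest even integer not exceeding $\sqrt{6\gamma}$, and let $m$ be the largest even integer not exceeding $\Delta-p$. Then $p=(1+o(1))h$ and $m=(1+o(1))\Delta$, so $2m<(p-1)^2$ for large $\Delta$. Lemma~\ref{lem:clique} gives $\Lambda(\Delta,\gamma)\geq(1-o(1))(h+2\Delta/h)$.

Finally, if $c=\infty$, then $h+2\Delta/h=(1+o(1))h$, and the complete graph on $\lfloor\min\{\Delta,h\}\rfloor$ vertices gives the required bound.
\end{proof}

\end{document}
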